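\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\Ginf}{G^{\infty}}
\newcommand{\bGinf}{\bar G^{\infty}}
\newcommand{\lrA}{\Leftrightarrow}
\newcommand{\M}{\mathscr{M}_2}

\begin{document}
\title{On Finite Energy and Ergodicity Classes\\ in Random Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended infinite flow theorem of Touri and Nedi\'c states that a broad
class of independent random stochastic chains is almost surely stable, and
that the ergodicity classes of such a chain, and of its expected chain, are the
connected components of the infinite flow graph. We give a short,
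self-contained proof of this theorem. The new ingredient is an inequality valid
for every chain of $m\times m$ stochastic matrices: over any time interval, a
coordinate of the dynamics moves by at most $2m$ times the square root of the
energy spent in that interval. Finite energy therefore gives convergence at
once, and the ergodicity classes can be read from the limit.
\end{abstract}

\textit{keywords:} Averaging dynamics, energy, ergodicity classes, infinite
flow, random stochastic matrices.

\section{Introduction}
Gossip protocols, distributed optimization methods and models of opinion
formation all involve agents who repeatedly replace their values by weighted
averages. When the weights are random and vary in time, the agents need not
reach a consensus. One then asks whether their values converge, and which
agents share a limit. Touri and Nedi\'c~\cite{TN12} answered both questions for
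independent models that are $\ell_1$-approximations of a model with weak
feedback and a positive common steady state in expectation. By their
\emph{extended infinite flow theorem}, the values converge almost surely, and
two agents always share a limit exactly when they are connected in the infinite
flow graph.

The objective of this paper is a simpler proof of that theorem, with its
hypotheses and conclusions unchanged.

The proof in~\cite{TN12} builds on the ergodic case treated in~\cite{TN11}. It
cuts the chain into diagonal blocks, perturbs the blocks to restore weak
feedback, shows by the Robbins--Siegmund theorem that they lie in an auxiliary
class $\M$, and applies an ergodicity criterion to each block. The simplest
earlier route known to us combines the approximation lemma of~\cite{TN12} with
Theorem~4 of the later paper~\cite{TN14}.\footnote{Numbered results are cited
from the arXiv versions.} There, a quadratic Lyapunov function shows that the
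dynamics has finite energy, and two further arguments follow. The first
(\cite{TN14}, Lemma~3) proves agreement within a component. It sorts the
coordinates, selects a gap, waits until the flow across the gap reaches a
threshold, controls both sides of the gap by a lemma from~\cite{TN11}, and
repeats this on infinitely many time intervals. The second (\cite{TN14},
Lemma~2) passes from agreement to convergence, using a block diagonal
approximation and the equivalence of weak and strong ergodicity~\cite{CS77}.

We prove convergence first, after which agreement is immediate. Hendrickx and
Tsitsiklis~\cite{HT13} proceed in this order for cut-balanced systems, using
monotone weighted sums of the sorted coordinates. So do Bolouki and
Malham\'e~\cite{BM16}, who show that certain deterministic dynamics have
finitely many accumulation points by invoking the decomposition-separation
theorem~\cite{Sonin08}. Like that theorem, our argument exploits the fact that
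only $m$ values are present at any time. The energy we use is a weighted
relative of Chazelle's $s$-energy with $s=2$~\cite{Chazelle11}, and our use of
an almost monotone distance resembles quasi-Fej\'er arguments in
optimization~\cite{Combettes01}.

The contribution has two parts: (1) A \emph{displacement inequality} for
arbitrary stochastic chains (Lemma~\ref{lem:displacement}), which we have not
found in the literature. Its proof uses only the decomposition of a second
moment into a squared mean and a variance, and it replaces both of the
arguments of~\cite{TN14} just described. (2) The resulting proof of the extended
infinite flow theorem (Theorem~\ref{thm:main}), which needs no sorting, stopping
times, modified chains, martingale convergence or ergodicity criteria. The
other ingredients, namely two telescoping estimates
(Lemmas~\ref{lem:approx} and~\ref{lem:energy}) and the three easy implications
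of the theorem, come from~\cite{TN11,TN12,TN14}. We prove them in full, so that
no result of those papers is assumed.

Section~\ref{sec:formulation} contains the definitions.
Section~\ref{sec:approx} gives the approximation estimate, and
Section~\ref{sec:energy} treats dynamics with finite energy. The main theorem is
proved in Section~\ref{sec:classes}. Section~\ref{sec:applications} records two
by-products, and Section~\ref{sec:conclusion} concludes.

\medskip
\noindent{\bf Notation and Basic Terminology.}
We write $[m]=\{1,\ldots,m\}$, and $e_1,\ldots,e_m$ for the standard basis of
$\R^m$. The $i$th column of a matrix $A$ is $A^i$. A nonnegative vector is
\emph{stochastic} if its entries sum to one, and a matrix is stochastic if its
rows are. The symbol $\|\cdot\|$ stands for the maximum norm on $\R^m$ and for
the induced matrix norm, so $\|A\|=1$ for stochastic $A$. A \emph{chain}, or
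\emph{model}, is a sequence $\{A(k)\}_{k\ge0}$ of $m\times m$ stochastic
matrices. We set $\Phi_A(n,t)=A(n-1)\cdots A(t)$ for $n>t$, and
$\Phi_A(t,t)=I$. A random model is \emph{independent} if its matrices are
independent.

\section{Problem Formulation and Motivation}\label{sec:formulation}
We recall the notions of~\cite{TN12} that enter the theorem, and then introduce
the quantity on which the proof rests.

\subsection{Basic Concepts}
A \emph{dynamics driven by} $\{A(k)\}$ is a sequence satisfying
\[
x(k+1)=A(k)x(k)\qquad\mbox{for }k\ge t_0,
\]
where the initial time $t_0\ge0$ and the initial vector $x(t_0)\in\R^m$ are
arbitrary and nonrandom.

\begin{definition}
A deterministic chain $\{A(k)\}$ is \emph{stable} if every dynamics driven by it
converges. Indices $i,j$ are \emph{mutually ergodic}, written $i\lrA_A j$, if
$x_i(k)$ and $x_j(k)$ converge to a common limit for every such dynamics. A
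random model has one of these properties if almost all of its realizations do.
\end{definition}

For a stable chain, the equivalence classes of $\lrA$ are its \emph{ergodicity
classes}. They will be compared with the components of the following graph.

\begin{definition}(Infinite Flow Graph)
The \emph{infinite flow graph} of a chain $\{A(k)\}$ has vertex set $[m]$, and
distinct vertices $i,j$ are adjacent when
$\sum_{k}(A_{ij}(k)+A_{ji}(k))=\infty$. For a random model, this sum is required
to be infinite almost surely.
\end{definition}

The hypotheses of the theorem involve three more notions.

\begin{definition}
A random model $\{U(k)\}$ has
\begin{enumerate}[(a)]
\item a \emph{common steady state $\pi$ in expectation} if $\pi$ is a stochastic
vector with $\pi^T\EXP{U(k)}=\pi^T$ for all $k$;
\item \emph{weak feedback property} if, for some $\gamma>0$,
\[
\EXP{U^i(k)^TU^j(k)}\ge\gamma\,\EXP{U_{ij}(k)+U_{ji}(k)}
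\qquad\mbox{for all $k$ and all $i\ne j$}.
\]
\end{enumerate}
A random model $\{W(k)\}$ is an \emph{$\ell_1$-approximation} of $\{U(k)\}$ if
$\sum_k\|W(k)-U(k)\|<\infty$ almost surely.
\end{definition}

\subsection{Energy of a Dynamics}
For a dynamics $\{x(k)\}$ driven by $\{A(k)\}$, the \emph{energy} spent at time
$k$ is
\[
D(k)=\sum_{i,j\in[m]}A_{ij}(k)\,(x_i(k)-x_j(k))^2 .
\]
The dynamics has \emph{finite energy} if $\sum_{k\ge t_0}D(k)<\infty$.

Finite energy makes the steps of each coordinate square summable, which alone
does not prevent a slow drift back and forth. What prevents it is that an agent
who spends little energy must land close to a value that some agent already
holds. Since there are only $m$ such values, the agent cannot travel far.
Section~\ref{sec:energy} makes this precise.

\section{Approximation of Chains}\label{sec:approx}
The first lemma says that a sequence which nearly follows a chain stays near a
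dynamics of that chain. It is the estimate behind the approximation lemma
of~\cite{TN12}, stated for an arbitrary sequence so that it can be used twice.

\begin{lemma}\label{lem:approx}
For any deterministic chain $\{A(k)\}$ and any vectors
$y(t),\ldots,y(n)\in\R^m$,
\[
\|\Phi_A(n,t)y(t)-y(n)\|\le\sum_{k=t}^{n-1}\|A(k)y(k)-y(k+1)\|.
\]
\end{lemma}
\begin{proof}
The vector on the left is the telescoping sum
$\sum_{k=t}^{n-1}\Phi_A(n,k+1)\bigl(A(k)y(k)-y(k+1)\bigr)$, and each
$\Phi_A(n,k+1)$ has norm one.
\end{proof}

\section{Dynamics with Finite Energy}\label{sec:energy}
We now come to the key inequality. It makes no assumption on the chain, and its
constant does not depend on the length of the time interval.

\begin{lemma}\label{lem:displacement}(Displacement Lemma)
Every dynamics driven by a deterministic chain $\{A(k)\}$ satisfies
\[
\|x(n)-x(t)\|\le 2m\Bigl(\sum_{k=t}^{n-1}D(k)\Bigr)^{1/2}
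\qquad\mbox{for all }n>t\ge t_0 .
\]
\end{lemma}
\begin{proof}
Under the weights $A_{i1}(k),\ldots,A_{im}(k)$, the values
$x_1(k),\ldots,x_m(k)$ have mean $x_i(k+1)$. Let $v_i(k)\ge0$ be their variance.
Then, for every $c\in\R$,
\begin{equation}\label{eq:variance}
\sum_{j}A_{ij}(k)(x_j(k)-c)^2=(x_i(k+1)-c)^2+v_i(k).
\end{equation}
For $c=x_i(k)$ the left side is at most $D(k)$, so
\begin{equation}\label{eq:step}
(x_i(k+1)-x_i(k))^2\le D(k)\qquad\mbox{and}\qquad v_i(k)\le D(k).
\end{equation}
For any $c$, the left side of~\eqref{eq:variance} is at least
$d_k(c)=\min_j(x_j(k)-c)^2$. Using $v_i(k)\le D(k)$ and minimizing over $i$, we
get
\begin{equation}\label{eq:monotone}
d_k(c)\le d_{k+1}(c)+D(k).
\end{equation}

Now fix $i$, and put $\epsilon=(\sum_{k=t}^{n-1}D(k))^{1/2}$. Any point $c$ of
the segment joining $x_i(t)$ to $x_i(n)$ lies between $x_i(s)$ and $x_i(s+1)$
for some $s$ with $t\le s<n$. Then $d_s(c)\le D(s)$ by~\eqref{eq:step}, and hence
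$d_t(c)\le\sum_{k=t}^{s}D(k)\le\epsilon^2$ by~\eqref{eq:monotone}. Thus the
segment is covered by the $m$ intervals $[x_j(t)-\epsilon,\,x_j(t)+\epsilon]$,
and its length is at most $2m\epsilon$.
\end{proof}

Convergence and agreement both follow directly.

\begin{corollary}\label{cor:limit}
A dynamics with finite energy, driven by a deterministic chain $\{A(k)\}$,
converges. Its limit is constant on each connected component of the infinite
flow graph of $\{A(k)\}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:displacement}, the dynamics is a Cauchy sequence. If $x_i(k)$
and $x_j(k)$ have different limits, then $(x_i(k)-x_j(k))^2\ge\delta$ for some
$\delta>0$ and all large $k$. For these $k$ we have
$A_{ij}(k)+A_{ji}(k)\le D(k)/\delta$, so $i$ and $j$ are not adjacent.
\end{proof}

It remains to obtain finite energy for random models. This is the quadratic
Lyapunov estimate of~\cite{TN11} (see also \cite{TN14}, Corollary~2), which we
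need only in expectation.

\begin{lemma}\label{lem:energy}
Suppose that $\{U(k)\}$ is independent, has a common steady state $\pi>0$ in
expectation, and has weak feedback property with constant $\gamma$. Put
$V(x)=\sum_i\pi_ix_i^2$ and $\pi_{\min}=\min_i\pi_i$. Then every dynamics driven
by $\{U(k)\}$ satisfies
\[
\EXP{\sum_{k=t_0}^\infty D(k)}\le\frac{V(x(t_0))}{\gamma\,\pi_{\min}} .
\]
In particular, it has finite energy almost surely.
\end{lemma}
\begin{proof}
For a stochastic vector $a$, we have
$\sum_ja_jx_j^2-(\sum_ja_jx_j)^2=\sum_{i<j}a_ia_j(x_i-x_j)^2$. Apply this to the
$\ell$th row of $U(k)$, multiply by $\pi_\ell$ and sum over $\ell$ to obtain
\[
\sum_j[\pi^TU(k)]_j\,x_j(k)^2-V(x(k+1))
\ge\pi_{\min}\sum_{i<j}U^i(k)^TU^j(k)\,(x_i(k)-x_j(k))^2 .
\]
The vector $x(k)$ is bounded and independent of $U(k)$. Taking expectations,
with the steady state used on the left and weak feedback on the right, gives
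\[
\EXP{V(x(k))}-\EXP{V(x(k+1))}\ge\gamma\,\pi_{\min}\,\EXP{D(k)}.
\]
Summing over $k$ proves the claim, since $V\ge0$.
\end{proof}

\section{Ergodicity Classes and Infinite Flow Graph}\label{sec:classes}
We can now prove the main theorem of~\cite{TN12}.

\begin{theorem}\label{thm:main}(Extended Infinite Flow Theorem)
Suppose that $\{U(k)\}$ is an independent random model with weak feedback
property and a common steady state $\pi>0$ in expectation, and that $\{W(k)\}$
is an independent random model which is an $\ell_1$-approximation of
$\{U(k)\}$. Put $\bar W(k)=\EXP{W(k)}$, and denote the infinite flow graphs of
$\{W(k)\}$ and $\{\bar W(k)\}$ by $\Ginf$ and $\bGinf$. Then $\{W(k)\}$ is
almost surely stable, and for all $i,j\in[m]$ the following are equivalent:
\begin{enumerate}[(a)]
\item $i\lrA_W j$;
\item $i\lrA_{\bar W}j$;
\item $i$ and $j$ lie in one connected component of $\bGinf$;
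\item $i$ and $j$ lie in one connected component of $\Ginf$.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{Stability, and (d) implies (a)}:
Let $L\subseteq\R^m$ be the subspace of vectors that are constant on each
component of $\Ginf$. Almost surely, the following countably many conditions
all hold:
\begin{itemize}
\item $\sum_k\|W(k)-U(k)\|<\infty$;
\item every edge of $\Ginf$ has infinite flow in $\{W(k)\}$, and hence in
$\{U(k)\}$;
\item for all $t\ge0$ and $\ell\in[m]$, the dynamics driven by $\{U(k)\}$ from
$e_\ell$ at time $t$ has finite energy (Lemma~\ref{lem:energy}).
\end{itemize}
Fix such a realization. By Corollary~\ref{cor:limit} and linearity,
$\lim_n\Phi_U(n,t)v$ exists and lies in $L$ for all $t\ge0$ and $v\in\R^m$.

Let $\{x(k)\}$ be any dynamics driven by $\{W(k)\}$, so that
$\|x(k)\|\le\|x(t_0)\|$. For $t\ge t_0$, put $z(t)=\lim_n\Phi_U(n,t)x(t)\in L$.
Lemma~\ref{lem:approx}, with $A=U$ and $y=x$, gives
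\[
\limsup_{n\to\infty}\|x(n)-z(t)\|\le\|x(t_0)\|\sum_{k=t}^\infty\|U(k)-W(k)\| .
\]
The right side tends to zero as $t\to\infty$. Hence $\{x(n)\}$ is a Cauchy
sequence, and its limit belongs to the closed set $L$.

\smallskip\noindent
\underline{(a) implies (b)}:
By independence, $\Phi_{\bar W}(n,t)v=\EXP{\Phi_W(n,t)v}$. By bounded
convergence, the $i$th and $j$th coordinates of this vector have a common limit.

\smallskip\noindent
\underline{(b) implies (c)}:
Suppose that a component $S$ of $\bGinf$ contains $i$ but not $j$, and let $u$
be the indicator vector of $S$. Then
\[
\|\bar W(k)u-u\|\le\sum_{p\in S,\,q\notin S}
\bigl(\bar W_{pq}(k)+\bar W_{qp}(k)\bigr),
\]
which is summable in $k$ because no edge leaves $S$. Choose $t$ with
$\sum_{k\ge t}\|\bar W(k)u-u\|\le1/3$. By Lemma~\ref{lem:approx} with
$y(k)\equiv u$, the dynamics $x(n)=\Phi_{\bar W}(n,t)u$ has $x_i(n)\ge2/3$ and
$x_j(n)\le1/3$ for all $n\ge t$. So (b) fails.

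\smallskip\noindent
\underline{(c) implies (d)}:
Let $\{p,q\}$ be an edge of $\bGinf$. The variables
$X_k=\frac12(W_{pq}(k)+W_{qp}(k))\in[0,1]$ are independent, and
$\sum_k\EXP{X_k}=\infty$. Since $\exp(-s)\le1-s/2$ on $[0,1]$,
\[
\EXP{\exp\Bigl(-\sum_kX_k\Bigr)}\le\prod_k\Bigl(1-\tfrac12\EXP{X_k}\Bigr)=0 .
\]
Thus $\sum_kX_k=\infty$ almost surely, and $\{p,q\}$ is an edge of $\Ginf$.
\end{proof}

The two models are compared one realization at a time. Accordingly, the proof
does not require the pairs $(W(k),U(k))$ to be independent, nor
$\sum_k\EXP{\|W(k)-U(k)\|}$ to be finite.

\section{Applications}\label{sec:applications}
The proof above has two by-products, neither of which is needed for
Theorem~\ref{thm:main}.

\subsection{Models in the Class $\M$}
Following~\cite{TN12}, an independent model $\{U(k)\}$ is in the class $\M$ if
every dynamics driven by it satisfies
\[
\sum_{k=t_0}^\infty\sum_{i<j}\EXP{U^i(k)^TU^j(k)}\,
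\EXP{(x_i(k)-x_j(k))^2}<\infty .
\]
For such models with weak feedback property, ergodicity is characterized
in~\cite{TN12}. Our argument also gives their stability and their ergodicity
classes.

\begin{corollary}
Theorem~\ref{thm:main} remains true if the steady state assumption on
$\{U(k)\}$ is replaced by $\{U(k)\}\in\M$.
\end{corollary}
\begin{proof}
By weak feedback and independence, the $k$th term of the series above is at
least $\gamma\,\EXP{D(k)}$. So every dynamics driven by $\{U(k)\}$ has finite
energy almost surely, and this is the only consequence of the steady state
assumption that was used.
\end{proof}

\subsection{Number of Large Moves}
Since the infinite flow condition permits arbitrarily long idle periods, it
cannot give a rate of convergence. One can still bound how often the dynamics
moves by a given amount. For $\epsilon>0$, let $N_\epsilon$ be the supremum of
the integers $r$ for which there are times $t_0\le s_0<\cdots<s_r$ with
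$\|x(s_p)-x(s_{p-1})\|\ge\epsilon$ for all $p\in[r]$.

\begin{corollary}
Under the assumptions of Lemma~\ref{lem:energy}, if $\|x(t_0)\|\le1$, then
\[
\EXP{N_\epsilon}\le\frac{4m^2}{\gamma\,\pi_{\min}\,\epsilon^2}.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:displacement}, the energy spent in each of the disjoint
intervals $[s_{p-1},s_p)$ is at least $\epsilon^2/(4m^2)$. Hence
$N_\epsilon\le4m^2\epsilon^{-2}\sum_kD(k)$, and Lemma~\ref{lem:energy} applies
with $V(x(t_0))\le1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have derived the extended infinite flow theorem from two telescoping
estimates and one deterministic inequality. The inequality rests on a single
observation: the squared distance from a fixed point to the set of the agents'
values can decrease by no more than the energy spent. Because it holds for every
stochastic chain, any other hypothesis that ensures finite energy will also give
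convergence, and agreement on the components of the infinite flow graph.

\begin{thebibliography}{9}

\bibitem{BM16}
S.~Bolouki and R.~P.~Malham\'e, \emph{Consensus algorithms and the
decomposition-separation theorem}, IEEE Trans. Automat. Control \textbf{61}
(2016), 2357--2369. arXiv:1303.6674.

\bibitem{CS77}
S.~Chatterjee and E.~Seneta, \emph{Towards consensus: some convergence theorems
on repeated averaging}, J. Appl. Probab. \textbf{14} (1977), 89--97.

\bibitem{Chazelle11}
B.~Chazelle, \emph{The total $s$-energy of a multiagent system}, SIAM J. Control
Optim. \textbf{49} (2011), 1680--1706. arXiv:1004.1447.

\bibitem{Combettes01}
P.~L.~Combettes, \emph{Quasi-Fej\'erian analysis of some optimization
algorithms}, Inherently Parallel Algorithms in Feasibility and Optimization and
Their Applications, Elsevier, 2001, pp.~115--152.

\bibitem{HT13}
J.~M.~Hendrickx and J.~N.~Tsitsiklis, \emph{Convergence of type-symmetric and
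cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control
\textbf{58} (2013), 214--218. arXiv:1102.2361.

\bibitem{Sonin08}
I.~M.~Sonin, \emph{The decomposition-separation theorem for finite
nonhomogeneous Markov chains and related problems}, Markov Processes and Related
Topics, IMS Collections, vol.~4, 2008, pp.~1--15.

\bibitem{TN11}
B.~Touri and A.~Nedi\'c, \emph{On ergodicity, infinite flow, and consensus in
random models}, IEEE Trans. Automat. Control \textbf{56} (2011), 1593--1605.
arXiv:1001.1890.

\bibitem{TN12}
B.~Touri and A.~Nedi\'c, \emph{On approximations and ergodicity classes in
random chains}, IEEE Trans. Automat. Control \textbf{57} (2012), 2718--2730.
arXiv:1009.0851.

\bibitem{TN14}
B.~Touri and A.~Nedi\'c, \emph{Product of random stochastic matrices}, IEEE
Trans. Automat. Control \textbf{59} (2014), 437--448. arXiv:1110.1751.

\end{thebibliography}
\end{document}
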